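# Beyond the Collective Mode: A Stronger Thermodynamic Uncertainty Relation for Interacting Many-Body Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multidimensional thermodynamic uncertainty relation estimates the entropy production of a many-particle system from mean currents and their covariances. For N identical particles it uses one collective mode and ignores the other N − 1. We prove that a second, non-negative term can be added to this estimate. The term measures how far the velocity autocorrelation of a single particle is from the form allowed in equilibrium. It is extensive, needs no knowledge of forces or mobilities, and involves only one- and two-particle averages. The new bound is asymptotically saturated for a driven lattice gas with charge exchange and for an array of coupled rotors, where the earlier estimate captures none, or an arbitrarily small part, of the dissipation.

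---

*Introduction.* Dissipation is hard to measure, whereas the motion of particles is often easy to record. The thermodynamic uncertainty relation (TUR) [1,2] links the two by bounding the entropy production rate σ through the precision of a current. Its multidimensional version (MTUR) [3] uses several currents at once.

Later refinements include correlations with state observables [4] and with time-symmetric counting variables [5,6]. Resolving the fluctuations in frequency [7,8] gives a bound at least as tight as every finite-time TUR [8]. Other estimates rest on the time asymmetry of the observed signal [9–11], or on correlation times and power spectra of bounded state observables [12,13]. For Langevin dynamics with constant mobility, the variance sum rule [14] relates σ to displacement and force fluctuations.

Koyuk and Seifert [15] evaluated the MTUR for one and two species of interacting particles and took the thermodynamic limit. For one species they found

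$$\sigma\ge \frac{NJ^2}{D+(N-1)C},$$

where J is the single-particle current, D its diffusion coefficient and C the scaled covariance of two particle currents. This estimate is optimal among linear combinations of the currents. However, it sees only the collective eigenvalue of the covariance matrix. It misses the dissipation of particles that move persistently relative to one another while having equal mean velocities.

In this Letter, we add a term that captures this dissipation. The resulting inequality contains the estimates of Ref. [15] and their frequency-resolved versions, and it holds for any number of species. We then prove its saturation in two interacting models. All derivations are given in the Supplemental Material (SM).

*TUR in many-particle systems.* We consider the steady state of a finite irreducible Markov network, of an overdamped Langevin equation on a torus, or of a combination of the two (SM I). Any part of the system may be hidden, and $k_B=1$. We observe integrated currents $X_i(t)$ with mean rates $J_i$. For a real frequency Ω and stationary signals U and V, let

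$$\mathcal D[U,V]\equiv\lim_{T\to\infty}\frac{\langle \overline{U_T}\,V_T\rangle}{2T},\qquad U_T\equiv\int_0^T e^{i\Omega t}\,\delta U(t)\,dt, \tag{1}$$

with $\delta U=U-\langle U\rangle$. In terms of $\mathcal C_{ij}\equiv\mathcal D[\dot X_i,\dot X_j]$, the frequency-resolved MTUR reads [3,7,8]

$$\mathbf J^T\mathcal C^{-1}\mathbf J\le\sigma. \tag{2}$$

At Ω = 0 this is the long-time MTUR. The covariance matrix for a finite observation time is an average of $\mathcal C$ over Ω. By convexity, the supremum of (2) over Ω is therefore at least the estimate of Ref. [15] at any observation time.

We now choose finitely many *filters*. Filter n consists of a real linear combination $Z_n$ of the observed currents and a rate $\lambda_n>0$. With $\mu_n\equiv\lambda_n+i\Omega/2$, it produces the recent and the upcoming displacement,

$$Y_n(t)\equiv\int_0^\infty e^{-\mu_n s}\,\delta\dot Z_n(t-s)\,ds,\qquad Y_n^+(t)\equiv\int_0^\infty e^{-\bar\mu_n s}\,\delta\dot Z_n(t+s)\,ds. \tag{3}$$

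From these we form

$$\Theta\equiv\sum_n\lambda_nY_n^2,\qquad H_{nl}\equiv\sqrt{\lambda_n\lambda_l}\,\langle Y_nY_l^+\rangle,\qquad \Delta\equiv\|H\|_1+\mathrm{Re}\,\mathrm{tr}H\ge0, \tag{4}$$

where $\|H\|_1$ is the sum of the singular values. One may also split the filters into groups and take for Δ the sum of the values of the groups. With $K_i\equiv\mathcal D[\dot X_i,\Theta]$, $D_\Theta\equiv\mathcal D[\Theta,\Theta]$ and $[x]_+\equiv\max(x,0)$, our first main result is

$$\boxed{\;\sigma\ \ge\ \hat\sigma\equiv\mathbf J^T\mathcal C^{-1}\mathbf J+\frac{\big[\Delta-\mathrm{Re}\,\mathbf K^\dagger\mathcal C^{-1}\mathbf J\big]_+^2}{D_\Theta-\mathbf K^\dagger\mathcal C^{-1}\mathbf K}\;} \tag{5}$$

for every Ω and every choice of filters. If $\mathcal C$ is singular, its pseudoinverse is meant. The denominator is non-negative, and the fraction is read as zero if it vanishes.

For a single filter, Δ has a simple meaning:

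$$\Delta=\left[\,2\lambda\int_0^\infty e^{-\lambda t}\,\frac{\sin(\Omega t/2)}{\Omega/2}\,c(t)\,dt\right]_+,\qquad c(t)\equiv\tfrac12\partial_t^2\,\mathrm{Var}[Z(t)-Z(0)]\quad(t>0). \tag{6}$$

At Ω = 0, it is positive when the motion is superdiffusive on the time scale 1/λ, and Θ is a kinetic energy of the smoothed velocity. Equation (5) then says that superdiffusion with a precisely defined kinetic energy costs entropy, even without a mean current.

The proof uses the perturbation behind the ordinary TUR, which strengthens the irreversible probability currents [16], together with the spectral argument of Ref. [7]. It is classical that such a perturbation enhances diffusion in continuous space [17]; see also [12,18]. The new step is a *measurable* lower bound, Δ, on the size of this response. It holds at every frequency and also for jump processes.

Next, we consider a mixture with $N_\alpha=\rho_\alpha N$ particles of species α, whose steady state is invariant under permutations within each species. Every particle i gets its own group of filters, acting on its own displacement and chosen alike within a species. The group defines a signal $\Theta_i$ and a number $\Delta_\alpha$. For $U,V\in\{X,\Theta\}$, let $D^{UV}_\alpha$ be the value of (1) for the signals $\dot X_i$ or $\Theta_i$ of one particle. Let $C^{UV}_{\alpha\alpha'}$ be the value for two different particles, and set

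$$G^{UV}_{\alpha\alpha'}\equiv\rho_\alpha\big(D^{UV}_\alpha-C^{UV}_{\alpha\alpha}\big)\delta_{\alpha\alpha'}+\rho_\alpha\rho_{\alpha'}\,NC^{UV}_{\alpha\alpha'}. \tag{7}$$

With $G\equiv G^{XX}$, $j_\alpha\equiv\rho_\alpha J_\alpha$ and $\kappa_\alpha\equiv\sum_{\alpha'}G^{X\Theta}_{\alpha\alpha'}$, our second main result is

$$\frac{\hat\sigma}{N}=\mathbf j^TG^{-1}\mathbf j+\frac{\big[\sum_\alpha\rho_\alpha\Delta_\alpha-\mathrm{Re}\,\boldsymbol\kappa^\dagger G^{-1}\mathbf j\big]_+^2}{\sum_{\alpha\alpha'}G^{\Theta\Theta}_{\alpha\alpha'}-\boldsymbol\kappa^\dagger G^{-1}\boldsymbol\kappa}. \tag{8}$$

For one species, with $\eta^{UV}\equiv D^{UV}+(N-1)C^{UV}$, it reduces to

$$\frac{\hat\sigma}{N}=\frac{J^2}{\eta^{XX}}+\frac{\big[\Delta_1-J\,\mathrm{Re}\,\eta^{X\Theta}/\eta^{XX}\big]_+^2}{\eta^{\Theta\Theta}-|\eta^{X\Theta}|^2/\eta^{XX}}. \tag{9}$$

These formulas are exact for every N. At Ω = 0, their first terms are the long-time estimates of Ref. [15].

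Suppose, as in Ref. [15], that the single-particle quantities converge and that $NC^{UV}\to\gamma^{UV}$. Then $\eta^{UV}\to D^{UV}+\gamma^{UV}$, and both terms have finite limits provided the limiting covariance matrix is nonsingular. The correction thus contributes to the entropy production *per particle*. No correlations between three or more particles are needed.

*Driven lattice gas and coupled rotors.* Model A is the driven lattice gas [15,19] on a periodic square lattice, with exclusion and a nearest-neighbor coupling of any strength. Half of the particles have charge $q_i=+1$ and half have charge $-1$. The hopping rates obey local detailed balance in a field E and are Lipschitz continuous in E. Two particles that are adjacent perpendicular to the field swap their charges at rate r. We observe the displacements along the field, but not the charges. The density is low enough that labelled particles can be rearranged arbitrarily, and that one can wind around the lattice while the others stay in place.

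Model B consists of N rotors with observed angles $x_i$ and hidden directions $s_i=\pm1$,

$$dx_i=(v_0+vs_i)\,dt+\sqrt{2D_0}\,dW_i. \tag{10}$$

The spins flip singly with rates $0<k_i(s)\le r$ that obey detailed balance and $k_i(-s)=k_i(s)$. Each spin affects the rates of at most z others. This includes Glauber dynamics of the zero-field Ising model on any graph of degree at most z, at any temperature. The entropy production rate is $\sigma=N(v_0^2+v^2)/D_0$.

In both models we use one filter per particle, with $Z_i=X_i$ and a common rate λ.

*Quality factors.* We compare $\mathcal Q\equiv\hat\sigma/\sigma$ with the quality factor $\mathcal Q_{\mathbf J}$ of the MTUR.

In model A, all mean currents vanish by symmetry. Hence $\mathcal Q_{\mathbf J}=0$ for every observation time and frequency. In contrast, with $\Omega=\lambda^2$ in units of the hopping rate,

$$\lim_{E\to0}\,\lim_{\lambda\to0}\,\lim_{r\to0}\mathcal Q=1 \tag{11}$$

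for every fixed system size and coupling. In this limit the dissipation is governed by the eigenvalue D − C, the one that the MTUR discards.

In model B, let $\varepsilon\equiv rD_0/v^2$ and assume $2z\varepsilon^{3/4}\le1$. Choose $\lambda=\varepsilon^{1/4}$ and $\Omega=\varepsilon^{3/8}$ in units of $v^2/D_0$. Then

$$\mathcal Q\ge1-34\,\varepsilon^{1/4},\qquad\text{whereas}\qquad \mathcal Q_{\mathbf J}\le\frac{v_0^2}{v_0^2+v^2} \tag{12}$$

for every observation time and frequency of the MTUR. The first bound is uniform in N and in the couplings. It needs no assumption on the decay of correlations, so it also holds at a critical point and in an ordered phase. It shows that the second term of (5) cannot be multiplied by any constant larger than one.

The constant 34 is crude. For independent spins with flip rate r, $v_0=0$ and Ω = 0, one finds exactly

$$\mathcal Q=\frac{4\lambda^3}{\ell(\ell+1)(\ell^2+2\varepsilon)+3\lambda\ell^2},\qquad \ell\equiv\lambda+2\varepsilon. \tag{13}$$

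This equals 0.60 for $(\varepsilon,\lambda)=(0.05,\,1)$ and 0.84 for $(0.005,\,0.4)$.

*Inference of entropy production.* The gain in (12) is out of reach for two whole classes of estimators (SM IV).

First, no universally valid bound that depends continuously on the means and two-time covariances alone can exceed $Nv_0^2/D_0$ in model B. Higher moments, which enter (5) through $\mathbf K$ and $D_\Theta$, are therefore unavoidable unless one knows more about the dynamics, as in Ref. [14].

Second, the relative entropy rate between the observed trajectories and their time reverses is also at most $Nv_0^2/D_0$. For $v_0=0$ the observed process is time symmetric, so bounds based on its asymmetry [9–11] vanish.

The new estimate also misses no irreversibility that is visible in the first two moments. For currents of a finite network, our third main result (SM III) is:

> *The estimate $\hat\sigma$ vanishes for all filters and frequencies if and only if some equilibrium network has currents with exactly the same means and two-time covariances.*

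The MTUR, by comparison, vanishes whenever $\mathbf J=0$.

*Conclusion.* We have added an extensive, model-independent term to the many-body TUR, expressed it through one- and two-particle averages, and proved that it is sharp.

The term need not be positive in every driven system, and we have not evaluated it for the parameters simulated in Ref. [15]. For a general model, the thermodynamic limit of (8) rests on the same 1/N scaling of pair correlations as that work. The saturation (11) is proved at fixed system size, whereas (12) is uniform in N. A uniform result for particles with excluded volume remains open.

---

# Supplemental Material

## I. Currents and Generators

Let p be the steady state and $\langle f,g\rangle\equiv\langle\bar fg\rangle$, with norm $\|\cdot\|$. The generator and its adjoint are $\mathcal L_\pm=S\pm A$, with S symmetric and A antisymmetric. The adjoint generates the time-reversed process. We write $\mathcal E(f)\equiv-\langle f,Sf\rangle$.

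For a current Z with mean rate J, let $b_+(x)$ and $b_-(x)$ be the mean of $\dot Z$ just after and just before a time at which the state is x. Put $\nu\equiv(b_++b_-)/2$, so that $\langle\nu\rangle=J$.

**Networks.** Every transition $e:x\to y$ has a rate $k_e>0$ and a reverse $\bar e$. A current jumps by $d_e=-d_{\bar e}$. Define

$$w_e=p(x)k_e,\quad j_e=w_e-w_{\bar e},\quad \tau_e=w_e+w_{\bar e},\quad m_e=j_e^2/\tau_e\le\tau_e,$$

and $\nabla f=f(y)-f(x)$. Sums run over directed transitions. Then

$$p\nu=\tfrac12\sum_{e\text{ from }x}j_ed_e,\qquad pAf=\tfrac12\sum_{e\text{ from }x}j_e\nabla f,\qquad \mathcal E(f)=\tfrac14\sum_e\tau_e|\nabla f|^2, \tag{S1}$$

$$\sigma=\tfrac12\sum_ej_e\ln(w_e/w_{\bar e})\ge\sum_em_e.$$

**Langevin dynamics.** Let $d\mathbf x=\mathbf F\,dt+\sqrt{2\mathsf D}\,d\mathbf W$ on a torus, with smooth $\mathbf F$ and constant $\mathsf D>0$. A current is $dZ=\mathbf d\circ d\mathbf x$ with smooth $\mathbf d$. In terms of the local mean velocity $\mathbf V=\mathbf F-\mathsf D\nabla\ln p$,

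$$\nu=\mathbf d\cdot\mathbf V,\quad Af=\mathbf V\cdot\nabla f,\quad \mathcal E(f)=\langle\nabla\bar f\cdot\mathsf D\nabla f\rangle,\quad\sigma=\langle\mathbf V\cdot\mathsf D^{-1}\mathbf V\rangle. \tag{S2}$$

If Langevin coordinates are coupled to discrete states whose jumps leave the coordinates unchanged, the contributions (S1) and (S2) add. The formulas below contain both.

In all cases $\langle Af\rangle=0$ and the process mixes exponentially. Hence $-i\Omega-\mathcal L_+$ is invertible on functions of zero mean.

## II. Proof of the Main Inequality

**1. Reference noise.** Let ζ be the martingale with compensated jumps $2j_e/\tau_e$ and continuous part $\sqrt2\,\mathbf V\cdot\mathsf D^{-1/2}d\mathbf W$. By the Itô isometry,

$$\mathcal D[\dot\zeta,\dot\zeta]=\sum_em_e+\langle\mathbf V\cdot\mathsf D^{-1}\mathbf V\rangle\le\sigma. \tag{S3}$$

Suppose that a signal satisfies $U_T=\int_0^Te^{i\Omega t}dM+O(1)$ in mean square. Here M is a martingale with stationary increments, jumps $B_e$ and continuous part $\mathbf B\cdot\sqrt{2\mathsf D}\,d\mathbf W$, all of which may depend on the past. Since $w_ej_e/\tau_e=(j_e+m_e)/2$, we have

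$$\mathcal D[\dot\zeta,U]=\tfrac12\sum_e(j_e+m_e)\langle B_e\rangle_x+\langle\mathbf V\cdot\mathbf B\rangle, \tag{S4}$$

$$\mathcal D[U,U]=\tfrac12\sum_ew_e\langle|B_e|^2\rangle_x+\langle\bar{\mathbf B}\cdot\mathsf D\mathbf B\rangle, \tag{S5}$$

where $\langle\cdot\rangle_x$ is conditioned on the current state being x.

For $U=\dot Z$, solve $(-i\Omega-\mathcal L_+)\chi=b_+-J$. Itô's formula for $e^{i\Omega t}\chi$ gives the required representation with $B=d+\nabla\chi$. This increment is odd under $e\to\bar e$, while $m_e$ is even. Thus

$$\mathcal D[\dot\zeta,\dot Z]=\langle\nu+A\chi\rangle=J. \tag{S6}$$

**2. The martingale of one filter.** Drop the index n and define the zero-mean functions

$$f_\pm\equiv(\bar\mu-\mathcal L_\pm)^{-1}(b_\pm-J).$$

The forward and the reversed dynamics give

$$\langle Y^+\rangle_x=f_+(x),\qquad\langle Y\rangle_x=\overline{f_-(x)}. \tag{S7}$$

The pair (x, Y) is a stationary Markov process with $dY=-(\mu Y+J)dt+dZ$, and Y has finite moments of all orders. Call its generator $\mathcal L_Y$. Using $\mu-i\Omega/2=\lambda$ and $\mu-i\Omega=\bar\mu$, we find

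$$(-i\Omega-\mathcal L_Y)\big(\tfrac12Y^2+Yf_+\big)=\lambda Y^2-F(x),$$

where the terms linear in Y have cancelled and

$$F=(b_+-J)f_++\mathbf d\cdot\mathsf D(\mathbf d+2\nabla f_+)+\sum_{e\text{ from }x}k_ed_e\big(\tfrac12d_e+\nabla f_+\big). \tag{S8}$$

Solve $(-i\Omega-\mathcal L_+)\psi=F-\langle F\rangle$. Let $\Phi=\tfrac12Y^2+Yf_++\psi$, shifted by a constant to have zero mean. Then

$$(-i\Omega-\mathcal L_Y)\Phi=\lambda Y^2-\langle\lambda Y^2\rangle.$$

Itô's formula for $e^{i\Omega t}\Phi$ gives the representation of step 1 for $U=\lambda Y^2$, with

$$B_e=Y(d_e+\nabla f_+)+\tfrac12d_e^2+d_ef_+(y)+\nabla\psi,\qquad \mathbf B=Y(\mathbf d+\nabla f_+)+\mathbf df_++\nabla\psi. \tag{S9}$$

**3. The response has a sign.** Let $R\equiv\mathcal D[\dot\zeta,\lambda Y^2]$. Insert (S7) into (S9) and write $\hat f=[f(x)+f(y)]/2$. Under $e\to\bar e$, the conditional mean $\langle B_e\rangle_x$ splits into

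$$\text{odd: }\ \overline{\hat f_-}\,(d_e+\nabla f_+)+d_e\hat f_++\nabla\psi,\qquad \text{even: }\ \tfrac12(d_e-\nabla\bar f_-)(d_e+\nabla f_+).$$

In (S4), the odd part pairs with $j_e$ and the even part with $m_e$. In the first sum, each $\hat f_\pm$ multiplies an even expression and can be replaced by $f_\pm(x)$. Equations (S1) and (S2) then give

$$R=\langle f_-,\nu+Af_+\rangle+\langle\nu,f_+\rangle+\tfrac14\sum_em_e(d_e-\nabla\bar f_-)(d_e+\nabla f_+). \tag{S10}$$

Write $f_\pm=g\pm h$, a splitting familiar from variational formulas for the diffusivity [12,17]. Adding the equations that define $f_\pm$ yields

$$(\bar\mu-S)g=\nu-J+Ah.$$

Since A is antisymmetric and g has zero mean, the real part of the first two terms of (S10) is

$$2\,\mathrm{Re}\langle g,\nu-J+Ah\rangle=2\lambda\|g\|^2+2\mathcal E(g).$$

The real part of the last term is

$$\tfrac14\sum_em_e\big(|d_e+\nabla h|^2-|\nabla g|^2\big)\ge-\mathcal E(g),$$

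because $m_e\le\tau_e$. Therefore

$$\mathrm{Re}\,R\ge2\lambda\|g\|^2. \tag{S11}$$

**4. A measurable lower bound.** Let $P_\pm$ be the linear map that sends the n-th unit vector to $\sqrt{\lambda_n}f_{\pm,n}$. Past and future are independent given the present state, so (S7) gives $H=P_-^\dagger P_+$. With the Hilbert–Schmidt norm $\|\cdot\|_2$,

$$\sum_n2\lambda_n\|g_n\|^2=\tfrac12\|P_++P_-\|_2^2=\tfrac12\big(\|P_+\|_2^2+\|P_-\|_2^2\big)+\mathrm{Re}\,\mathrm{tr}H\ge\Delta.$$

The last step uses $\|P_-^\dagger P_+\|_1\le\|P_-\|_2\|P_+\|_2$. Summing (S11) over the filters, group by group if desired, gives

$$\mathrm{Re}\,\mathcal D[\dot\zeta,\Theta]\ge\Delta. \tag{S12}$$

**5. Optimization.** Take $U=\sum_i\varphi_i\dot X_i+\theta\Theta$ with complex $\varphi_i$ and real $\theta\ge0$. Expand $\mathcal D[\dot\zeta-U,\dot\zeta-U]\ge0$ and use (S3), (S6) and (S12):

$$\sigma\ge2\,\mathrm{Re}\,\boldsymbol\varphi^\dagger(\mathbf J-\theta\mathbf K)-\boldsymbol\varphi^\dagger\mathcal C\boldsymbol\varphi+2\theta\Delta-\theta^2D_\Theta. \tag{S13}$$

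Since σ is finite, $\mathbf J$ and $\mathbf K$ lie in the range of $\mathcal C$. The maximum over $\boldsymbol\varphi$ is

$$\mathbf J^T\mathcal C^{-1}\mathbf J+2\theta\big(\Delta-\mathrm{Re}\,\mathbf K^\dagger\mathcal C^{-1}\mathbf J\big)-\theta^2\big(D_\Theta-\mathbf K^\dagger\mathcal C^{-1}\mathbf K\big).$$

Maximizing over $\theta\ge0$ proves Eq. (5).

For a mixture, the right side of (S13) is concave in $\boldsymbol\varphi$ and invariant under permutations within a species. We may therefore take $\varphi_i$ constant on each species. The covariances of the species totals are $NG^{UV}_{\alpha\alpha'}$, and $\Delta=N\sum_\alpha\rho_\alpha\Delta_\alpha$. This proves Eqs. (8) and (9).

## III. When the Estimate Vanishes

For t > 0, let $c_{ij}(t)=\langle\delta\dot X_i(0)\,\delta\dot X_j(t)\rangle$. For filters acting on $X_i$ and $X_j$, Eq. (3) gives

$$H_{nl}=\sqrt{\lambda_n\lambda_l}\int_0^\infty\!\!\int_0^\infty e^{-\mu_ns-\bar\mu_lt}\,c_{ij}(s+t)\,ds\,dt. \tag{S14}$$

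This is a Loewner matrix [20] of the Laplace transform of c. Its diagonal gives Eq. (6).

Suppose an equilibrium network has the same means and covariances. Equation (5) for that network forces $\mathbf J=0$ and Δ = 0. Both quantities depend only on the first two moments, so $\hat\sigma=0$ for the original system too.

Conversely, let $\hat\sigma=0$ for all filters at Ω = 0. Then $\mathbf J=0$ and Δ = 0. The equality $\|H\|_1=-\mathrm{Re}\,\mathrm{tr}H$ holds only if −H is Hermitian and positive semidefinite. By (S14) and uniqueness of the Laplace transform, c(t) is symmetric.

Moreover, for every real vector $\mathbf a$, the kernel $-\mathbf a^Tc(s+t)\mathbf a$ is positive semidefinite on sums of decaying exponentials. These are dense in $L^2(0,\infty)$, and c is continuous and decays exponentially. The kernel is therefore positive semidefinite.

By Widder's theorem [21], a continuous function on $(0,\infty)$ whose kernel in $s+t$ is positive semidefinite has the form $\int e^{-\omega t}dP(\omega)$ with a positive measure P. Here c decays and has a rational Laplace transform, so P consists of finitely many atoms $\omega_l>0$. Polarization in $\mathbf a$ gives $c(t)=-\sum_l\mathsf P_le^{-\omega_lt}$ with positive semidefinite matrices $\mathsf P_l$. Hence

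$$\mathcal C(\Omega)=\mathcal C(0)+\sum_l\frac{\mathsf P_l}{\omega_l}\,\frac{\Omega^2}{\Omega^2+\omega_l^2}.$$

Decompose each matrix into terms of rank one. A term $\mathsf P=\omega^2\mathbf u\mathbf u^T$ is produced by $\mathbf X=\mathbf u\,s(t)$, where $s=\pm1$ flips at rate ω/2. A rank-one term of $\mathcal C(0)$ is produced by an unbiased walk on a ring. The product of these independent systems is the required equilibrium network.

## IV. Quality Factors

### Model A

Reflection along the field combined with charge conjugation preserves the model and Θ, and it reverses every $X_i$. Hence $\mathbf J=\mathbf K=0$. Since all particles are equivalent,

$$\hat\sigma=\Delta^2/D_\Theta,\qquad\Delta=2[\mathrm{tr}H]_+.$$

The charge swaps have symmetric rates, so $\sigma=\beta E\sum_i\langle q_ib_{+,i}\rangle$.

*The limit r → 0.* Fix E, λ and Ω ≠ 0. Any limit of the steady state is a mixture of steady states with frozen charges $\mathbf q$. The weights are equal by relabelling symmetry.

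The functions $f_\pm$ and ψ and the first two conditional moments of the $Y_i$ solve finite linear systems. These involve only resolvents at μ, $\bar\mu$, 2λ and −iΩ, which exist also at r = 0. So H, $D_\Theta$ and σ converge to their frozen averages.

All frozen sectors are equivalent. Let $\mathbf J_q$ and $\mathcal C_q$ be the mean currents and the long-time covariance matrix in one of them. Then $\sigma\to\beta E\,\mathbf q\cdot\mathbf J_q$.

*The limit λ → 0 with Ω = λ².* Let $\chi_i$ solve $-\mathcal L_+\chi_i=b_{+,i}-J_{q,i}$ in the sector. The sector has a spectral gap, so

$$f_{\pm,i}=J_{q,i}/\lambda+O(1),\qquad\nabla f_{+,i}=\nabla\chi_i+O(\lambda),\qquad Y_i=J_{q,i}/\lambda+O(\lambda^{-1/2}).$$

The last estimate holds in mean square. By (S8), $\nabla\psi=\lambda^{-1}\sum_iJ_{q,i}\nabla\chi_i+O(1)$. Summing (S9) over the particles gives

$$B_e=\frac2\lambda\sum_iJ_{q,i}\,(d_{i,e}+\nabla\chi_i)+O(\lambda^{-1/2}).$$

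By (S5), $\lambda^2D_\Theta\to4\,\mathbf J_q^T\mathcal C_q\mathbf J_q$. Also $\lambda\Delta\to2|\mathbf J_q|^2$. Therefore

$$\mathcal Q\to\frac{|\mathbf J_q|^4}{(\mathbf J_q^T\mathcal C_q\mathbf J_q)\;\beta E\,\mathbf q\cdot\mathbf J_q}. \tag{S15}$$

*The limit E → 0.* Now $\mathcal C_q$ tends to the equilibrium matrix with diagonal D and off-diagonal C. We have D > C because one particle can wind around the lattice alone. Since $\sum_iq_i=0$, the Einstein relation gives

$$\mathbf J_q=\beta E(D-C)\,\mathbf q+O(E^2).$$

The right side of (S15) thus tends to one, which proves Eq. (11).

### Model B

Use units with $v=D_0=1$, so that $r=\varepsilon$. We may assume ε ≤ 1, since otherwise the first bound in (12) is trivial. Then

$$\lambda\le1,\qquad r=\lambda^4,\qquad\Omega^2=\lambda^3,\qquad zr\le\lambda/2.$$

The symmetry $(s,W)\to(-s,-W)$ gives $J_i=v_0$ and $\mathbf K=0$. On functions of the spins, $\mathcal L_\pm=S$. Hence $f_{\pm,i}=f_i\equiv(\bar\mu-S)^{-1}s_i$, with $|f_i|\le1/\lambda$. For any function F of the spins, the spectral theorem gives

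$$\mathcal E\big((-i\Omega-S)^{-1}F\big)\le\mathcal E(F)/\Omega^2. \tag{S16}$$

*First term.* The noises W are independent of the spins, so $\mathcal C\succeq\mathbb 1$ at every frequency and observation time. This proves the bound on $\mathcal Q_{\mathbf J}$.

Since $\mathcal E(\sum_is_i)\le2rN$, Eqs. (S5) and (S16) bound the diffusion coefficient of the total current by $N(1+2\lambda)$. Hence

$$\mathbf J^T\mathcal C^{-1}\mathbf J\ge Nv_0^2(1-2\lambda). \tag{S17}$$

*Numerator.* From $1=\langle(\mu-S)s_i,f_i\rangle$ and $|Ss_i|\le2r$, we get $\|f_i\|\ge1/(|\mu|+2r)$. Since $H_{ii}=\lambda\|f_i\|^2$ and $|\mu|+2r\le\lambda(1+17\lambda/8)$,

$$\Delta\ge\frac{2N}{\lambda}\,(1+17\lambda/8)^{-2}. \tag{S18}$$

*Denominator.* Couple two copies of the spin system that initially differ only at site a, flipping agreeing spins together whenever possible. Each disagreement creates new ones at a rate of at most zr. Their mean number is therefore at most $e^{zrt}$. Writing $\nabla_a$ for the change under a flip of $s_a$, we obtain for every configuration

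$$\sum_i|\nabla_af_i|\le\frac{2}{\lambda-zr}\le\frac4\lambda.$$

Each $Y_i$ is the sum of a spin part, bounded by 1/λ, and a centered Gaussian part of mean square 1/λ. The Gaussian parts are independent of each other and of the spins. By (S5) and (S9),

$$D_\Theta=\sum_i\langle|Y_i+f_i|^2\rangle+\tfrac12\sum_a\Big\langle k_a\Big|\sum_iY_i\nabla_af_i+\nabla_a\psi\Big|^2\Big\rangle. \tag{S19}$$

The first sum is at most $N(4\lambda^{-2}+\lambda^{-1})$. The second is at most

$$16Nr\lambda^{-2}(\lambda^{-2}+\lambda^{-1})+2\mathcal E(\psi).$$

By (S8), $F=N+\sum_is_if_i$, so $|\nabla_aF|\le8/\lambda$. Equation (S16) then gives $2\mathcal E(\psi)\le64Nr\lambda^{-2}\Omega^{-2}$. Altogether,

$$D_\Theta\le\frac{4N}{\lambda^2}\Big(1+\frac\lambda4+4\lambda^2+4\lambda^3+16\lambda\Big)\le\frac{4N}{\lambda^2}(1+25\lambda). \tag{S20}$$

Equations (S18) and (S20) give $\Delta^2/D_\Theta\ge N(1-34\lambda)$. Together with (S17) and $\sigma=N(v_0^2+1)$, this proves Eq. (12).

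For independent spins at Ω = 0, we have $f_i=s_i/\ell$ and ψ is constant. Moreover, $\langle Y_if_i\rangle=\ell^{-2}$ and $\langle Y_i^2\rangle=(1+\ell^{-1})/\lambda$. Thus $\Delta=2N\lambda/\ell^2$, and (S19) becomes

$$D_\Theta/N=(1+\ell^{-1})(1+2\varepsilon\ell^{-2})/\lambda+3\ell^{-2}.$$

This proves Eq. (13).

### Limits of Other Estimators in Model B

*Means and covariances.* Let $n(t)\in\{0,1\}$ be an independent two-state process with mean $\xi^2$, where $0<\xi<1$. With the same spins, consider

$$dx_i'=v_0\,dt+\sqrt{2(1-\xi)D_0}\,dW_i',\qquad dx_i''=nvs_i\,dt+\sqrt{2\xi D_0}\,dW_i'',$$

and observe $dX_i=dx_i'+(n/\xi)\,dx_i''$. The means and the white part of the covariances are those of model B. The remaining part is multiplied by $\langle n(0)n(t)\rangle/\xi^2$, which tends to one as the switching of n becomes slow. Hence $\mathcal C(\Omega)$ converges uniformly to that of model B.

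The entropy production rate of this system is

$$\frac{Nv_0^2}{(1-\xi)D_0}+\frac{N\xi v^2}{D_0}.$$

Letting ξ → 0 shows that a valid bound which is continuous in $\mathbf J$ and $\mathcal C$, and depends on nothing else, cannot exceed $Nv_0^2/D_0$.

*Time asymmetry.* The spin process is invariant under time reversal and under a global flip. The reversed rotor trajectories therefore have the law of model B with $v_0$ replaced by $-v_0$. Given the spin history, the two laws have relative entropy rate $N(2v_0)^2/(4D_0)=Nv_0^2/D_0$ by Girsanov's formula. Averaging over the spins cannot increase it.
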